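\documentclass[pre,onecolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\T}{$\mathcal T$}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\str}{\mathop{\rm str}\nolimits}
\newcommand{\Str}{\mathop{\rm Str}\nolimits}
\newcommand{\Sdet}{\mathop{\rm Sdet}\nolimits}
\newcommand{\diag}{\mathop{\rm diag}\nolimits}

\begin{document}

\title{Quantum Chaotic Scattering at Two Values of the
Time-Reversal-Violating Field}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In the random-matrix approach to chaotic scattering, we calculate the
correlation function of two $S$-matrix elements taken at different
frequencies and at two different values of the field that violates
time-reversal invariance. The result is a threefold integral over
elementary functions. It holds for any number of channels, any
transmission coefficients and absorption, all strengths of the two
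fields, and for the crossover to unitary symmetry from both orthogonal
and symplectic symmetry. The autocorrelation function and the
cross-correlation coefficient of Dietz {\it et al.} are the special
cases of equal and of opposite fields in the orthogonal crossover. For
that crossover we also show that the elastic enhancement factor and the
cross-correlation coefficient obey $\mathcal W\ge 1+C_{\rm cross}(0)$.
The bound is sharp and contains no fit parameter.
\end{abstract}

\maketitle

\section*{Introduction}

The generic fluctuations of the scattering matrix $S$ of a chaotic
system are described by the random-matrix approach of Verbaarschot,
Weidenm\"uller and Zirnbauer (VWZ)~\cite{VWZ}, recently reviewed in
Ref.~\cite{FS2026}. In a microwave resonator, a magnetized ferrite
violates time-reversal (\T) invariance by an adjustable amount. For that
situation Dietz {\it et al.}~\cite{Dietz2009,Dietz2010}, building on
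Refs.~\cite{Pluhar,Gerland}, calculated the autocorrelation function of
$S$ and the cross-correlation coefficient of $S_{12}$ and $S_{21}$, and
used them to determine the strength $\xi$ of \T\ violation. Both
measures refer to a single value of the magnetic field. They do not tell
how a spectrum recorded at one field is related to a spectrum recorded
at another.

In this paper we calculate the correlation function for two arbitrary
fields. The two Hamiltonians may also differ in their \T-invariant
parts, as they do when the field shifts the resonances or when a
scatterer is moved. The result covers systems with integer spin
(orthogonal symmetry at zero field) and with half-integer spin
(symplectic symmetry at zero field). It contains the formulas of
Refs.~\cite{VWZ,Dietz2010}, and it is shorter than the latter. Its form
also allows us to prove an inequality between the two measures of \T\
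violation studied in Ref.~\cite{Dietz2010}, the elastic enhancement
factor and the cross-correlation coefficient.

Correlations at two fields have been obtained before in more restricted
settings. Taniguchi {\it et al.}~\cite{Taniguchi} treated the level
density of closed systems in both crossovers. The fidelity amplitude of
a closed \T-invariant system under a \T-violating perturbation was
derived in Refs.~\cite{SK,KNS}. For open systems,
Mac\^edo~\cite{Macedo} calculated parametric $S$-matrix correlations
within a fixed symmetry class, and Frahm~\cite{Frahm} conductance
correlations in the crossover for many channels. Recently Gluth, Aldabag
and Guhr~\cite{GAG} derived distributions of off-diagonal $S$-matrix
elements in both crossovers, at one frequency and one field, and
evaluated them by an expansion in the strength of \T\ violation. We are
not aware of an exact two-field result for an open system in either
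crossover, nor of one for the frequency dependence in the symplectic
crossover.

Our starting point is the zero-dimensional nonlinear sigma
model~\cite{VWZ,Pluhar,Efetov}, which also underlies
Ref.~\cite{Dietz2010}. We take that representation from the literature.
All later steps are exact and are given in full. The idea of writing the
symmetry-breaking term with only four anticommuting variables is due to
Refs.~\cite{AIMW,Pluhar} and is also used in Ref.~\cite{GAG}. We first
integrate over the subgroup that leaves this term unchanged. That removes
the other four anticommuting variables from the source terms and makes
the calculation short.

The paper is arranged as follows. Section~\ref{sec:model} defines the
model and Sec.~\ref{sec:measures} the statistical measures. In
Sec.~\ref{sec:theory} we state the result and examine special cases. The
bound on the enhancement factor is proved in Sec.~\ref{sec:bound}. The
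derivation of the correlation function is given in the Appendix.

\section{Model}
\label{sec:model}

Let $H_0$ be an $N\times N$ matrix from the Gaussian orthogonal ensemble
(GOE) or the Gaussian symplectic ensemble (GSE). We set $\eta=+1$ for
the GOE and $\eta=-1$ for the GSE. The semicircle has radius $2\lambda$.
We work at its center, where the mean level spacing is $d=\pi\lambda/N$.
For the GSE, Kramers partners are counted separately, both as levels and
as channels. The time reverse of a matrix $X$ is
$X^{\mathcal T}=YX^\top Y^{-1}$. Here $Y=1$ for the GOE, and $Y$ is a
direct sum of matrices $i\sigma_y$ for the GSE.

The two measurements correspond to the Hamiltonians $H=H_0+V$ and
$H'=H_0+V'$. The Hermitian matrices $V$ and $V'$ are traceless and
independent of $H_0$, and their operator norms, in units of $\lambda$,
vanish for $N\to\infty$. We write $V=V_++V_-$ with
$V_\pm^{\mathcal T}=\pm V_\pm$, and likewise for $V'$. The four
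parameters
\begin{equation}
t=\frac{\tr V_-^2}{\lambda^2},\qquad
t'=\frac{\tr V_-'^2}{\lambda^2},\qquad
\kappa=\frac{\tr V_-V_-'}{\lambda^2},\qquad
x=\frac{\tr (V_+-V_+')^2}{\lambda^2}
\label{eq:par}
\end{equation}
are assumed to have finite limits. They obey $\kappa^2\le tt'$. In the
Pandey--Mehta model~\cite{PM} used in Ref.~\cite{Dietz2010} one has
$V=i\pi\xi N^{-1/2}H^{\rm(A)}$, where $H^{\rm(A)}$ is real, antisymmetric
and Gaussian with variance $\lambda^2/N$. For two fields $\xi$ and $\xi'$
this gives
\begin{equation}
t=\pi^2\xi^2,\qquad t'=\pi^2\xi'^2,\qquad \kappa=\pi^2\xi\xi',\qquad x=0 .
\end{equation}

The coupling to the $\Lambda$ channels is \T\ invariant, and there are no
direct processes. We may then choose a basis in which channel $l$ couples
only to state $l$. With
$\Gamma=\diag(\gamma_1,\dots,\gamma_\Lambda,0,\dots,0)$ the scattering
matrix at frequency $f$ is~\cite{MW}
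\begin{equation}
S_{ab}(f;V)=\delta_{ab}-2i\lambda\sqrt{\gamma_a\gamma_b}\,
\Big[\Big(f+\frac{i\tau_{\rm abs}d}{4\pi}-H_0-V+i\lambda\Gamma\Big)^{-1}\Big]_{ab}.
\label{eq:S}
\end{equation}
The parameter $\tau_{\rm abs}\ge0$ describes uniform absorption. Kramers
partners have equal $\gamma_l$. For $N\to\infty$ the average $S$-matrix
is diagonal and independent of $V$. We use
\begin{equation}
\langle S_{ll}\rangle=\frac{1-\gamma_l}{1+\gamma_l},\qquad
T_l=1-\langle S_{ll}\rangle^2,\qquad
g_l=\frac2{T_l}-1=\frac{1+\gamma_l^2}{2\gamma_l}.
\end{equation}

\section{Statistical measures}
\label{sec:measures}

\subsection{$S$-Matrix Correlation Functions}

With $S^{\rm fl}=S-\langle S\rangle$, the object of our calculation is
\begin{equation}
C_{ab,a'b'}(\varepsilon)=\big\langle S^{\rm fl}_{ab}(f;V)\,
S^{{\rm fl}\,*}_{a'b'}(f+\varepsilon;V')\big\rangle
=\int_0^\infty du\,\exp(-2\pi i\varepsilon u/d)\,\tilde C_{ab,a'b'}(u)
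\label{eq:C}
\end{equation}
in the limit $N\to\infty$ at fixed $\varepsilon/d$. The variable $u$ is
time in units of the Heisenberg time. A tilde always denotes this Fourier
transform. Suitably normalized, $\tilde C_{ab,ab}$ is the scattering
fidelity of Ref.~\cite{Schaefer}.

\subsection{Cross-Correlation Coefficient and Elastic Enhancement Factor}

For $V'=V$ we write $C_{ab}=C_{ab,ab}$. In the orthogonal crossover, the
two measures of \T\ violation used in Ref.~\cite{Dietz2010} are
\begin{equation}
C_{\rm cross}(0)=\frac{{\rm Re}\,C_{12,21}(0)}{\sqrt{C_{12}(0)C_{21}(0)}},
\qquad
\mathcal W=\frac{\sqrt{C_{11}(0)C_{22}(0)}}{C_{12}(0)} .
\label{eq:measures}
\end{equation}
Equation~(\ref{eq:S}) implies $S(f;V)^{\mathcal T}=S(f;V^{\mathcal T})$.
The cross correlation at field $\xi$ is therefore the correlation of
$S_{12}$ with itself at the fields $\xi$ and $-\xi$.

\section{Theory}
\label{sec:theory}

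\subsection{The Correlation Function for Two Fields}

We state the result here and derive it in the Appendix. The integration
variables are
\begin{equation}
\begin{array}{llll}
\text{GOE:}\quad&-1\le\lambda_0\le1,\quad&1\le\lambda_1<\infty,\quad&1\le\lambda_2<\infty,\\
\text{GSE:}&1\le\lambda_0<\infty,&-1\le\lambda_1\le1,&0\le\lambda_2\le1 .
\end{array}
\end{equation}
We introduce the abbreviations
\begin{gather}
c_0=\lambda_0,\qquad
c_{1,2}=\lambda_1\lambda_2\pm\sqrt{(\lambda_1^2-1)(\lambda_2^2-1)},\qquad
u=\tfrac12\eta(\lambda_1\lambda_2-\lambda_0),\nonumber\\
F=1-c_0^2,\qquad P=\lambda_2^2-\lambda_1^2,\qquad
R=(c_1-c_0)(c_2-c_0),\qquad \bar R=(c_1+c_0)(c_2+c_0),
\end{gather}
and note that $P^2=(c_1^2-1)(c_2^2-1)$. For a function $X$ of the three
variables we define
\begin{align}
\mathcal I[X]&=\frac12\int d\lambda_0\,d\lambda_1\,d\lambda_2\,
\frac{|F|}{R^2}\prod_{l=1}^\Lambda
\left[\frac{(g_l+c_0)^2}{(g_l+c_1)(g_l+c_2)}\right]^{\eta/2}
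\exp\!\Big[-\Big(\tau_{\rm abs}+\frac{2\pi i\varepsilon}{d}\Big)u-\eta\Phi\Big]X,
\label{eq:I}\\
\Phi&=\tfrac12(t+t')(c_1c_2-c_0^2)+\kappa P+\tfrac14x\,(c_1^2+c_2^2-2c_0^2).
\label{eq:Phi}
\end{align}
Apart from $\Phi$, the fields enter through
\begin{equation}
k=\eta\kappa,\quad z=kF,\quad p=\eta(t+t')R,\quad
q=tt'R^2+\kappa^2R\bar R,\quad
h_0=\frac{\sinh z}{z},\quad h_1=\frac{dh_0}{dz}.
\end{equation}
The observed channels enter through $\phi_{aj}=1/(g_a+c_j)$ and
$Z_{ij}=\phi_{ai}\phi_{bj}+\phi_{aj}\phi_{bi}$, where $i,j=0,1,2$.

Then the correlation function~(\ref{eq:C}) is
\begin{equation}
C_{ab,a'b'}(\varepsilon)=\delta_{aa'}\delta_{bb'}A_{ab}(\kappa)
+Y_{ab'}Y_{ba'}A_{ab}(-\kappa)+\delta_{ab}\delta_{a'b'}D_{aa'},
\label{eq:main}
\end{equation}
with
\begin{equation}
A_{ab}(\kappa)=\eta\,\mathcal I[J_{ab}w+K_{ab}],\qquad
D_{aa'}=\mathcal I[\mathcal N_a\mathcal N_{a'}w],
\label{eq:AD}
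\end{equation}
where
\begin{align}
w&=qh_0+(1+p)(\cosh z+kPh_0),\label{eq:w}\\
J_{ab}&=(c_1^2-1)\phi_{a1}\phi_{b1}+(c_2^2-1)\phi_{a2}\phi_{b2}
+2F\phi_{a0}\phi_{b0},\label{eq:J}\\
\mathcal N_a&=(g_a+1)\langle S_{aa}\rangle\,(\phi_{a1}+\phi_{a2}-2\phi_{a0}),
\label{eq:N}\\
K_{ab}&=-PZ_{12}\big[qh_0+(p-1)k(Ph_0+Fh_1)\big]
+FZ_{00}\big[qh_1+(p+3)k(Ph_1+Fh_0)\big]\nonumber\\
&\quad+2z\sum_{j=1}^2Z_{0j}\big[(c_j^2-1)h_0-Ph_1\big].\label{eq:K}
\end{align}
The transform $\tilde C$ follows upon replacing
$\exp(-2\pi i\varepsilon u/d)$ in Eq.~(\ref{eq:I}) by a delta function
that fixes $u$.

Exchanging $\lambda_1^2$ and $\lambda_2^2$ at fixed $\lambda_1\lambda_2$
reverses the sign of $P$ and leaves the measure and the $c_j$ unchanged.
If $\kappa$ is reversed as well, $\Phi$ and $w$ are invariant while
$K_{ab}$ changes sign. Hence
\begin{equation}
A_{ab}(\pm\kappa)=\eta\,\mathcal I[J_{ab}w\pm K_{ab}],
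\label{eq:pm}
\end{equation}
where the right-hand side is evaluated at $+\kappa$ for both signs.

\subsection{Special Cases}

(i) For $V=V'=0$ we have $\Phi=0$, $w=1$ and $K_{ab}=0$. For the GOE, the
substitution $c_0=1-2\mu$, $c_{1,2}=1+2\mu_{1,2}$ turns
Eq.~(\ref{eq:main}) into the VWZ formula, including its normalization.

(ii) For the GOE and $V'=V$ we have $t=t'=\kappa=\pi^2\xi^2$ and $x=0$.
With $\varepsilon_\pm=1\pm\exp(-2tF)$ we find
\begin{equation}
2F\,{\rm e}^{-\Phi}w={\rm e}^{-2t(\lambda_2^2-1)}
\Big\{F\varepsilon_++(\lambda_2^2-\lambda_1^2)\varepsilon_-
+4tR\big[\lambda_2^2\varepsilon_-+F(\varepsilon_+-1)\big]\Big\}.
\end{equation}
This is the factor that multiplies $J_{ab}$ in Ref.~\cite{Dietz2010}.
Likewise, $F{\rm e}^{-\Phi}K_{ab}$ equals
$T_aT_b\,{\rm e}^{-2t(\lambda_2^2-1)}$ times the function called $K_{ab}$
there. Thus $A_{12}(t)$ and $A_{12}(-t)$ are the autocorrelation function
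and the unnormalized cross-correlation function of that paper. (Two
misprints in its arXiv version must be corrected for this comparison. The
prefactor must be divided by four, as the limit $\xi=0$ requires, and the
denominators of $\tilde A_a$ and $\tilde B_a$ must contain $\mu_{1,2}$ in
place of $\lambda_{1,2}$.) For $\eta=-1$ the same parameter values give
the corresponding functions for the symplectic crossover.

(iii) For $V'=0$, a spectrum taken with the field is compared with the
field-free one. Then $t'=\kappa=0$ and $K_{ab}=0$. The integrand of case
(i) is simply multiplied by
\begin{equation}
(1+\eta tR)\exp\!\Big[-\tfrac12\eta t\,(c_1c_2-c_0^2)
-\tfrac14\eta x\,(c_1^2+c_2^2-2c_0^2)\Big].
\end{equation}
This is the counterpart, for an open system with arbitrary transmission
coefficients, of the fidelity amplitudes of Refs.~\cite{SK,KNS}.

\subsection{Short Times}
\label{sec:short}

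The limit $u\to0$ checks the dependence on all four parameters, and it
fixes the normalization in the Appendix. We put $|c_0-1|=2\mu$,
$|c_j-1|=2\mu_j$ and $v=|\mu_1-\mu_2|/2$, so that
$u=\mu+(\mu_1+\mu_2)/2$. To leading order the measure
$\frac12|F|R^{-2}d\lambda_0d\lambda_1d\lambda_2$ becomes $du\,dm$ for both
ensembles, with
\begin{equation}
dm=\frac{\mu\,v\,d\mu\,dv}{(u^2-v^2)^2\sqrt{(u-\mu)^2-v^2}},
\qquad \mu,v>0,\quad \mu+v<u .
\end{equation}
The integration over $\mu$ is elementary. With $r=\sqrt{1-v^2/u^2}$ and
$\ell(r)=({\rm artanh}\,r-r)/r^3$ we obtain
\begin{equation}
\int dm=\frac1u\int_0^1\ell\,dr=\frac1{2u},\qquad
\int dm\,(v^2-2u\mu)=u\int_0^1(1-2\ell)\,dr=0,
\end{equation}
because $\int_0^1\ell\,dr=\sum_{n\ge1}(4n^2-1)^{-1}=1/2$. The integrand has
the expansions
\begin{gather}
{\rm e}^{-\eta\Phi}w=1-2u(t+t'+x)+O(u^2),\qquad
\eta J_{ab}=2uT_aT_b+O(u^2),\nonumber\\
\eta K_{ab}=8\kappa T_aT_b\,(u^2+2u\mu-v^2)+O(u^3).
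\end{gather}
It follows that $\tilde A_{ab}(0)=T_aT_b$ and that
\begin{equation}
\frac{\tilde A_{ab}(u)}{\tilde A_{ab}(u)|_{V=V'=0}}
=1-2u\,(t+t'-2\kappa+x)+O(u^2)
=1-2u\,\frac{\tr(V-V')^2}{\lambda^2}+O(u^2).
\label{eq:golden}
\end{equation}
This is the decay expected from the golden rule. The slope does not
depend on the channels or on absorption. In particular, for $V'=V$ the
ratio of cross correlation to autocorrelation in the time domain is
$1-8\pi^2\xi^2u+O(u^2)$.

\section{Bound on the Elastic Enhancement Factor}
\label{sec:bound}

In Ref.~\cite{Dietz2010}, values $\mathcal W<2$ were taken as a signature
of \T\ violation, in addition to $C_{\rm cross}(0)<1$. The dependence of
$\mathcal W$ on $\xi$ and on the openness of the system is
involved~\cite{Bialous}. We show that in the orthogonal crossover
\begin{equation}
\mathcal W\ge1+C_{\rm cross}(0)
\label{eq:bound}
\end{equation}
for all $\xi$, all $\Lambda\ge2$, all transmission coefficients
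$0<T_l\le1$ and all $\tau_{\rm abs}\ge0$. Equality holds if and only if
$T_1=T_2=1$.

The essential point is that the weight $w$ becomes positive after
symmetrization. Let $\eta=1$ and $t'=t$, so that $R\ge0$, $p=2tR$ and
$q\ge0$. We put $\zeta=|\kappa P|$. The average of ${\rm e}^{-\kappa P}w$
over the two signs of $P$ is
\begin{equation}
\bar w=(1+p)\,(\cosh z\cosh\zeta-h_0\,\zeta\sinh\zeta)+qh_0\cosh\zeta .
\end{equation}
We have $\cosh z\ge h_0>0$ and $\sinh\zeta\le\cosh\zeta$. Moreover,
$R\bar R=(c_1^2-c_0^2)(c_2^2-c_0^2)\ge P^2$, so that
$q\ge t^2R^2+\zeta^2$. Therefore
\begin{equation}
\frac{\bar w}{h_0\cosh\zeta}\ge(1+2tR)(1-\zeta)+t^2R^2+\zeta^2
=(1+tR-\zeta)^2+\zeta>0 .
\end{equation}
At $\varepsilon=0$ all other factors in Eq.~(\ref{eq:I}) are positive and
even in $P$. For functions $X$ of the $c_j$ alone, $\mathcal I[Xw]$ is thus
an integral of $X$ with a positive measure.

We now take $V'=V$. Equations~(\ref{eq:main}) and (\ref{eq:pm}) give
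\begin{equation}
C_{aa}(0)=2\,\mathcal I[J_{aa}w]+\mathcal I[\mathcal N_a^2w],\qquad
C_{12}(0)+C_{12,21}(0)=2\,\mathcal I[J_{12}w].
\end{equation}
These quantities are real, and $C_{21}=C_{12}$. By Eq.~(\ref{eq:J}),
$J_{ab}$ is a sum of products $\phi_{aj}\phi_{bj}$ with non-negative
coefficients. The Cauchy--Schwarz inequality yields
\begin{equation}
\sqrt{C_{11}(0)C_{22}(0)}\ge
2\sqrt{\mathcal I[J_{11}w]\,\mathcal I[J_{22}w]}
\ge2\,\mathcal I[J_{12}w]=C_{12}(0)+C_{12,21}(0).
\end{equation}
Division by $C_{12}(0)$ gives Eq.~(\ref{eq:bound}). The first inequality
is strict unless $\mathcal N_1$ and $\mathcal N_2$ vanish identically,
that is, unless $T_1=T_2=1$. In that case the second one is an equality
as well. This completes the proof. The same argument at fixed $u$ shows
that
$[\tilde C_{11}(u)\tilde C_{22}(u)]^{1/2}\ge\tilde C_{12}(u)+\tilde C_{12,21}(u)$
at every time.

For $C_{\rm cross}(0)=1$ and $0$, the right-hand side of
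Eq.~(\ref{eq:bound}) takes the values $2$ and $1$ that are known for
strongly overlapping resonances~\cite{SFS}. In between, a measured value
$\mathcal W<2$ requires $C_{\rm cross}(0)\le\mathcal W-1$. Both sides can
be taken directly from data, so the bound tests the model without any
fit.

\section{Summary}

We have derived the two-point correlation function of the $S$-matrix,
Eqs.~(\ref{eq:main})--(\ref{eq:K}), for two frequencies and two
arbitrary fields. The two Hamiltonians enter only through the four
traces in Eq.~(\ref{eq:par}). One expression covers the orthogonal and
the symplectic crossover at any degree of resonance overlap. The result
of Ref.~\cite{Dietz2010} corresponds to $\eta=1$, $x=0$ and
$t=t'=\pm\kappa$. For the orthogonal crossover we have also proved the
sharp bound~(\ref{eq:bound}).

The results hold within the sigma-model representation of the limit
$N\to\infty$, which we have quoted and not rederived. We have not proved
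an analog of the bound for the symplectic crossover, and we have made no
comparison with data or simulations. Spectra of one resonator recorded at
several fields would suffice to test Eq.~(\ref{eq:main}).

\section*{Appendix}

We take two results from Refs.~\cite{VWZ,Pluhar,Efetov}: the
representation~(\ref{eq:Z}) of the generating function, and the polar
coordinates~(\ref{eq:polar}) with their measure. The symbols $\Str$ and
$\Sdet$ denote supertrace and superdeterminant, with the commuting sector
counted positively.

\subsection*{Nonlinear Sigma Model}

The product of a retarded and an advanced Green function is the second
derivative of a generating function $\mathcal Z$ with respect to sources
$\mathcal J$ in the commuting sector. The space is doubled by adding
time-reversed components. With $\tau_3=+1$ on the original and
$\tau_3=-1$ on the added components, $V$ acts as $V_++\tau_3V_-$. For
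$N\to\infty$ the average over $H_0$ gives
\begin{equation}
\langle\mathcal Z\rangle=\int\mathcal DQ\,
\Sdet^{-1/2}\!\Big[i\lambda(Q+\Gamma L)+\tfrac12\omega L-\mathcal V+\mathcal J\Big].
\label{eq:Z}
\end{equation}
Here $L=\diag(1,-1)$ distinguishes the retarded and advanced blocks,
$\omega=-\varepsilon+i\tau_{\rm abs}d/2\pi$, and
$\mathcal V=\diag(V_++\tau_3V_-,\,V_+'+\tau_3V_-')$. The $8\times8$
supermatrix $Q$ runs over the saddle-point manifold of the GOE or GSE and
obeys $Q^2=1$. For $\mathcal J=0$ the integral equals one. The terms
$\Gamma$, $\omega$ and $\mathcal V$ contribute at order one to an exponent
of order $N$, so they do not affect the saddle point.

We expand the logarithm of the superdeterminant in $\omega$ and
$\mathcal V$. The term linear in $\mathcal V$ vanishes because $V$ and
$V'$ are traceless. Terms of third or higher order in $\mathcal V$, and
terms containing both $\mathcal V$ and the finite-rank matrix $\Gamma$,
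carry at least one factor $\|V\|/\lambda$ or $\|V'\|/\lambda$ and vanish
in the limit. What remains is the weight
\begin{equation}
\prod_l\Sdet^{-1/2}(1+\gamma_lQL)\,
\exp\Big[\frac{i\pi\omega}{4d}\Str LQ-\frac1{4\lambda^2}\Str\tr(Q\mathcal V)^2\Big].
\label{eq:weight}
\end{equation}
We denote the integral over $Q$ with this weight by
$\langle\cdots\rangle_Q$.

In polar coordinates,
\begin{equation}
Q=\begin{pmatrix}U&0\\0&U'\end{pmatrix}Q_0
\begin{pmatrix}U&0\\0&U'\end{pmatrix}^{-1},\qquad
Q_0=\begin{pmatrix}c&is\\-is&-c\end{pmatrix}.
\label{eq:polar}
\end{equation}
The matrices $U$ and $U'$ belong to the connected supergroup
${\rm UOSp}(2|2)$, whose ordinary part is ${\rm SO}(2)\times{\rm SU}(2)$.
The commuting $4\times4$ matrices $c$ and $s$ obey $c^2+s^2=1$. Their
eigenvalues are $c_1,c_2$ and $s_1,s_2$ in the ${\rm SO}(2)$ sector, and
$c_0$ and $s_0$ (twice each) in the ${\rm SU}(2)$ sector, with $s_1s_2=P$
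and $s_0^2=F$. The measure is a constant times
$|F|R^{-2}d\lambda_0d\lambda_1d\lambda_2\,dU\,dU'$, with invariant
measures $dU$ and $dU'$. The ${\rm SO}(2)$ sector is the commuting one for
the GOE and the anticommuting one for the GSE. We write $\str$ for the
trace over the ${\rm SO}(2)$ sector minus that over the ${\rm SU}(2)$
sector, so that $\Str=\eta\str$.

The product in Eq.~(\ref{eq:weight}) equals the product in
Eq.~(\ref{eq:I}), and $\Str LQ=8u$. The traces of products of a \T-even
and a \T-odd matrix vanish, and $\str s^2=-\str c^2$. With
$\tau=U^{-1}\tau_3U$ and $\tau'=U'^{-1}\tau_3U'$, the last term in the
exponent becomes
\begin{equation}
-\mathcal S=-\frac\eta4\Big[x\str c^2+t\str(\tau c)^2+t'\str(\tau'c)^2
+2\kappa\str(\tau s\tau's)\Big].
\label{eq:action}
\end{equation}

\subsection*{Source Terms}

The derivatives with respect to $\mathcal J$ involve the inverse of the
matrix in Eq.~(\ref{eq:Z}) on the channel states only. There $\omega$ and
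$\mathcal V$ are negligible, and the inverse is diagonal in the channel
index. Since $(Q_0+\gamma_aL)^2=2\gamma_a(g_a+c)$, we have
\begin{equation}
2\gamma_a(Q_0+\gamma_aL)^{-1}=(Q_0+\gamma_aL)(g_a+c)^{-1}.
\end{equation}
We define
\begin{equation}
m_a=\frac{s}{g_a+c},\qquad
n_a=\frac{g_a-\gamma_a}{g_a+c}-\langle S_{aa}\rangle ,
\end{equation}
and note that $g_a-\gamma_a=(g_a+1)\langle S_{aa}\rangle$. Let $E$ project
onto the commuting component with $\tau_3=+1$. The second derivative
consists of three pairings, which have the three index structures of
Eq.~(\ref{eq:main}). The first and the last have the coefficients
\begin{align}
A_{ab}&=-\big\langle\Str(E\,Um_aU'^{-1}E\,U'm_bU^{-1})\big\rangle_Q,
\label{eq:Asrc}\\
D_{aa'}&=\big\langle\Str(E\,Un_aU^{-1})\,\Str(E\,U'n_{a'}U'^{-1})\big\rangle_Q .
\label{eq:Dsrc}
\end{align}
The constant in $n_a$ removes the product of the averages. The remaining
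pairing is the image of the first under time reversal of the advanced
factor, $S(f;V')=S(f;V'^{\mathcal T})^{\mathcal T}$. This operation
reverses $\kappa$ and leaves $t$, $t'$ and $x$ unchanged. It yields the
second term of Eq.~(\ref{eq:main}).

Polar coordinates could produce boundary terms on the set $R=0$. To
exclude them, we cut out a neighborhood of that set with a smooth
function of the $c_j$ and estimate the removed part by rescaling. At $Q=L$
there are eight commuting and eight anticommuting directions, so the
measure is scale invariant. The source terms vanish there at least
quadratically, and a neighborhood of size $\delta$ contributes
$O(\delta^2)$. At all other points with $R=0$, only one of $c_1,c_2$
equals $c_0$. There are then five commuting and four anticommuting
transverse directions, and a neighborhood of width $\delta'\ll\delta$
contributes $O(\delta')$. Letting first $\delta'$ and then $\delta$ tend to
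zero, we see that there are no boundary terms.

The action~(\ref{eq:action}) is unchanged when $U$ is multiplied from the
left by an element $h$ of the subgroup ${\rm U}(1|1)$ that commutes with
$\tau_3$. The integral of $h^{-1}Eh$ over that subgroup is supported on
the subspace $\tau_3=+1$ and commutes with ${\rm U}(1|1)$. It is therefore
a constant multiple of $1+\tau_3$. The same holds for $U'$. Up to one
common constant, we may thus replace $U^{-1}EU$ by $1+\tau$ and
$U'^{-1}EU'$ by $1+\tau'$. The explicit form of $\tau$ given below shows
that $\str(\tau M)=0$ for every function $M$ of $c$ and $s$. The source
terms in Eqs.~(\ref{eq:Asrc}) and (\ref{eq:Dsrc}) become, respectively,
\begin{equation}
\eta\,\big[J_{ab}-\str(\tau m_a\tau'm_b)\big]
\qquad\text{and}\qquad \mathcal N_a\mathcal N_{a'} .
\label{eq:src}
\end{equation}

\subsection*{Angular Integration}

It remains to integrate $\tau$ and $\tau'$ over the coset
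${\rm UOSp}(2|2)/{\rm U}(1|1)$. We list the ${\rm SO}(2)$ sector first and
use a basis in which $\tau_3=\diag(1,-1,1,-1)$. Conjugating $\tau_3$ with
the exponential of the two odd generators that anticommute with it gives
\begin{equation}
\tau(\alpha,\beta)=\begin{pmatrix}
1-\nu/2&0&0&\alpha\\
0&-1+\nu/2&\beta&0\\
0&-\alpha&1+\nu/2&0\\
\beta&0&0&-1-\nu/2\end{pmatrix},\qquad \nu=\alpha\beta,
\end{equation}
with anticommuting $\alpha$ and $\beta$. The general element of the coset
is an ${\rm SU}(2)$ rotation of this matrix. In the same basis, a function
$M$ of $c$ and $s$ with eigenvalues $M_j$ has the blocks
$M_++M_-\sigma_x$ and $M_0\openone$, where $M_\pm=(M_1\pm M_2)/2$.

By invariance, the rotation is uniformly distributed and the density
depends on $\nu$ only. The average of $\tau$ must commute with the whole
supergroup, so it is a multiple of the unit matrix. The upper left block
then shows that $1-\nu/2$ has average zero. With the total measure
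normalized to one, $\nu$ thus has average $2$, while terms odd in $\alpha$
or $\beta$ have average zero.

Since $M$ commutes with ${\rm SU}(2)$, only the relative rotation of
$\tau$ and $\tau'$ matters. Two of its Euler angles can be absorbed into
the phases of the anticommuting variables, with unit Berezinian. We may
therefore take $\tau=\tau(\alpha,\beta)$ and obtain $\tau'$ by conjugating
$\tau(\alpha',\beta')$ with $\exp(i\theta\sigma_y/2)$ in the ${\rm SU}(2)$
sector. The variable $y=\cos\theta$ is uniformly distributed on $[-1,1]$.
Matrix multiplication gives
\begin{align}
\str(\tau M\tau'M')&=(M_1M_2'+M_2M_1')\Big(1-\frac\nu2\Big)\Big(1-\frac{\nu'}2\Big)
-2yM_0M_0'\Big(1+\frac\nu2\Big)\Big(1+\frac{\nu'}2\Big)\nonumber\\
&\quad+(M_0M_+'+M_0'M_+)\,\psi+(M_0M_-'+M_0'M_-)\,\chi ,
\label{eq:trace}
\end{align}
where $\psi=(\alpha\beta'+\alpha'\beta)\cos(\theta/2)$ and
$\chi=(\alpha\alpha'+\beta\beta')\sin(\theta/2)$. These obey
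\begin{equation}
\psi^2=-(1+y)\nu\nu',\qquad \chi^2=-(1-y)\nu\nu',\qquad \psi\chi=0,
\end{equation}
and their products with $\nu$ or $\nu'$ vanish. For $\tau'=\tau$ we have
$y=1$, $\psi=2\nu$ and $\chi=0$, so that
\begin{equation}
\str(\tau c)^2=2(c_1c_2-c_0^2)-2\nu R .
\end{equation}

Inserting these expressions into Eq.~(\ref{eq:action}) and expanding the
exponential, we obtain
\begin{equation}
{\rm e}^{-\mathcal S}={\rm e}^{-\eta\Phi+zy}
\Big[1+\rho\nu+\rho'\nu'+\rho''\nu\nu'-ks_0(s_+\psi+s_-\chi)\Big],
\label{eq:exp}
\end{equation}
with
\begin{align}
2\rho&=\eta tR+kP+zy,\qquad 2\rho'=\eta t'R+kP+zy,\\
4\rho''&=4\rho\rho'-kP+zy-\kappa^2F(s_1^2+s_2^2+2yP)\nonumber\\
&=q+(p-1)kP+(p+1)zy-z^2(1-y^2).
\end{align}
In the last step we used
$P^2+F^2-F(s_1^2+s_2^2)=(s_1^2-F)(s_2^2-F)=R\bar R$. The integrals over
$y$ follow from
\begin{equation}
\frac12\int_{-1}^1dy\,{\rm e}^{zy}\,
\big\{1,\ y,\ zy^2,\ z(1-y^2),\ z^2y(1-y^2)\big\}
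=\big\{h_0,\ h_1,\ zh_0-2h_1,\ 2h_1,\ 2zh_0-6h_1\big\}
\label{eq:mom}
\end{equation}
and from $h_0+zh_1=\cosh z$.

Averaging the square bracket in Eq.~(\ref{eq:exp}) over the anticommuting
variables gives
\begin{equation}
1+2\rho+2\rho'+4\rho''=1+p+q+(p+1)kP+(p+3)zy-z^2(1-y^2).
\end{equation}
By Eq.~(\ref{eq:mom}), the average of ${\rm e}^{-\mathcal S}$ is then
${\rm e}^{-\eta\Phi}w$, with $w$ given by Eq.~(\ref{eq:w}).

For the source term, Eq.~(\ref{eq:trace}) gives
\begin{align}
\str(\tau m_a\tau'm_b)&=PZ_{12}\Big(1-\frac\nu2\Big)\Big(1-\frac{\nu'}2\Big)
-yFZ_{00}\Big(1+\frac\nu2\Big)\Big(1+\frac{\nu'}2\Big)\nonumber\\
&\quad+\frac{s_0}2\big[(s_1Z_{01}+s_2Z_{02})\psi+(s_1Z_{01}-s_2Z_{02})\chi\big].
\end{align}
We multiply by the square bracket in Eq.~(\ref{eq:exp}) and average over
the anticommuting variables. The result is
\begin{equation}
4\rho''PZ_{12}-4(1+\rho+\rho'+\rho'')\,yFZ_{00}
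+2z\sum_{j=1}^2Z_{0j}(s_j^2+yP),
\end{equation}
where
\begin{equation}
4(1+\rho+\rho'+\rho'')=4+2p+q+(p+3)kP+(p+5)zy-z^2(1-y^2).
\end{equation}
The integration over $y$ with Eq.~(\ref{eq:mom}) yields $-K_{ab}$, with
$K_{ab}$ given by Eq.~(\ref{eq:K}). Together with Eq.~(\ref{eq:src}) this
establishes Eq.~(\ref{eq:AD}) up to one common constant.

That constant depends neither on the channels nor on $V$ and $V'$, and we
fix it by unitarity. Take $V=V'=0$, $\varepsilon=\tau_{\rm abs}=0$, and let
$\sum_lT_l$ be large. The integrals are then dominated by small $u$, where
the product in Eq.~(\ref{eq:I}) becomes $\exp(-u\sum_lT_l)$. With the
prefactor $1/2$, Sec.~\ref{sec:short} gives
$A_{ab}\simeq T_aT_b/\sum_lT_l$ for both ensembles. This satisfies
$\sum_b\langle|S^{\rm fl}_{ab}|^2\rangle=T_a$ to leading order, so the
prefactor in Eq.~(\ref{eq:I}) is the correct one.

\end{document}
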